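\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\man}{\mathrm{manip}}
\newcommand{\no}{\mathrm{no}}
\renewcommand{\Pr}{\operatorname{Pr}}

\begin{document}
\begin{center}
{\LARGE\textbf{Memory Manipulation without Large Deviations}}\\[5mm]
\textit{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give an elementary proof of the main result of \citet{leung2026}: selective recall moves a Bayesian decision-maker away from the favored state when his memory is small, moves him toward it when his memory is large, and shifts both tails of his belief in its direction. The original proof for large memories computes a large-deviation rate in each state. We subtract the errors in the two states before estimating either. The difference is a binomial sum with a bounded number of negative terms, and a single positive term outweighs them all. Both tails follow from one comparison of two series. Separately, we show that the accompanying hazard-rate result fails for some signal densities, and prove it for square-integrable ones.
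\end{abstract}

\section{Introduction}

A person who knows that good news comes to mind more easily than bad news should treat whatever he has forgotten with suspicion. \citet{leung2026} asks how far this suspicion protects a Bayesian decision-maker (DM) who does not know how many signals he has received. The main result of that paper, its Proposition~1, has two parts. First, the expected posterior of the favored state lies below the prior when memory is small and above it when memory is large, and a large memory can even produce certainty in the wrong state. Second, very high posteriors become more frequent and very low ones less frequent. This paper proves that result, under the same hypotheses, by a shorter and more elementary argument.

The hard claim is the one about large memories. It compares the DM's errors in the two states, both of which may be exponentially small. The original proof distinguishes three cases according to the drift of the recalled evidence in the unfavored state. It uses the law of large numbers for positive drift and the central limit theorem for zero drift. For negative drift it bounds each error from both sides, applies Cram\'er's theorem, and locates the minima of two moment generating functions.

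Our proof never determines the size of either error. Each possible recollection contributes to both, and the ratio of the two contributions depends only on how many signals were recalled and how many were forgotten. The ratio points in the manipulator's direction once $J$ signals are forgotten, where $J$ is a constant. Out of $m$ signals, there are of order $m^J$ ways to forget $J$ and only $O(m^{J-1})$ ways to forget fewer. The claim thus reduces to the sign of the leading coefficient of a polynomial. The drift plays no role in this argument.

For the tails we shorten Leung's own argument. We run it once, in a form that holds in either state and for evidence of either sign. This removes the two changes of measure and the separate proof for the left tail.

We also revisit the hazard-rate refinement under Poisson memory (Proposition~2 there), which the main result does not use. It is false at the stated generality, and we prove it under an integrability condition on the density. We do not treat the result on signal informativeness or the applications.

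\paragraph{Related Literature.}
The closest work is \citet{leung2026}, which contains the only earlier proof we know of. Besides the model and the statements, we take from it the bound in Lemma~\ref{lem:bound}, the decomposition into two errors, the use of the strong law for false beliefs, the device of offsetting a bounded shift by a fixed number of extra signals, and the restriction to full recall for the tails under bounded memory. All of these are proved below. The new ingredients are the identity~\eqref{eq:identity} and the counting argument that signs it.

The inference from forgotten signals is related to the inference from silence in \citet{dye1985} and to the sophisticated self-doubt in \citet{benabou2002}. \citet{antic2026} study a disclosure game in which the corresponding correction grows with each disclosed signal, whereas here it is bounded. \citet{fudenberg2024} study agents with selective memory who make no correction.

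On the technical side, the integrals in~\eqref{eq:identity} are weighted versions of the harmonic-mean integral familiar from the nearest-neighbor risk of \citet{cover1967}. Our hazard-rate proof uses the classical method of exponential tilting and Fourier inversion \citep{daniels1954,embrechts1985,jensen1988}, followed by Leung's comparison of saddlepoints. No result from these papers is assumed.

\section{A Model of Selective Recall}\label{sec:model}

We use the model of \citet{leung2026}. The two states $\omega\in\{0,1\}$ have equal prior probability, and $\Pr_\omega$ and $E_\omega$ condition on the state. The memory size $M\sim g$ is independent of $\omega$. Memory holds $M$ i.i.d.\ signals with density $f_\omega>0$ relative to a $\sigma$-finite measure $ds$ on $S$, so discrete signals are allowed. The log-likelihood ratio $\ell=\log(f_1/f_0)$ satisfies $|\ell|\le A$ for some constant $A$. Signals are informative, so $\ell$ takes each sign with positive probability in each state.

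A signal $s$ is recalled with probability $r(s)$, independently of the others. In the benchmark, $r(s)$ is a constant $r$. Under manipulation,
\begin{equation}\label{eq:manip}
r(s)\ge r_+\ \text{ if }\ell(s)>0,\qquad r(s)\le r_-\ \text{ if }\ell(s)<0,\qquad r_+>r>r_-.
\end{equation}
Let $R_\omega=\int(1-r(s))f_\omega(s)\,ds$ be the probability of forgetting a signal under manipulation. Then $0<R_1<R_0\le1$, because
\[
R_1\ge(1-r_-)\Pr_1(\ell<0)>0,\qquad R_0-R_1=\int(r(s)-r)(f_1(s)-f_0(s))\,ds>0.
\]

The DM knows $f_0$, $f_1$, $g$ and the recall rule, and sees only the recalled signals. List them as $(s_1,\dots,s_k)$ in the order in which they were drawn. Given $\omega$ and $M=m$, the list has density
\begin{equation}\label{eq:density}
\binom mk R_\omega^{\,m-k}\,a_\omega\quad\text{on }S^k,\qquad\text{where }a_\omega=\prod_{i=1}^k r(s_i)f_\omega(s_i).
\end{equation}
Averaging over $m$, the posterior probability of state~1 is
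\begin{equation}\label{eq:posterior}
p_1=\frac{\theta_ka_1}{a_0+\theta_ka_1},\qquad
\theta_k=\frac{\sum_{n\ge k}g(n)\binom nkR_1^{\,n-k}}{\sum_{n\ge k}g(n)\binom nkR_0^{\,n-k}},
\end{equation}
for every $k$ with $\Pr(M\ge k)>0$. The factor $\theta_k$ is the DM's correction for what he has forgotten. In the benchmark both forgetting probabilities equal $1-r$ and there is no correction. Writing $L$ for the posterior log-odds and $D=\sum_{i\le k}\ell(s_i)$ for the recalled evidence, we have
\begin{equation}\label{eq:logodds}
L^{\man}=D^{\man}+\log\theta_k,\qquad L^{\no}=D^{\no}.
\end{equation}

Leung's condition on the memory size is in force throughout.

\begin{assumption}\label{ass:tail}
For some $n_0$ and $0<\underline C\le\overline C$, every $n\ge n_0$ satisfies $(n+1)g(n+1)\le\overline Cg(n)$. When $g$ has unbounded support, every such $n$ also satisfies $(n+1)g(n+1)\ge\underline Cg(n)$.
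\end{assumption}

By the upper bound, unbounded support implies $g(n)>0$ for all $n\ge n_0$.

\section{Simple Example}

Suppose that signals are binary and match the state with probability $\frac34$, that good news is recalled with probability $\frac34$ and bad news with probability $\frac14$, and that $M$ is Poisson with mean~1. Then $R_0=\frac58$, $R_1=\frac38$, and $\theta_k=e^{-1/4}$ for all $k$.

Fix $M=m$. The expected posterior exceeds $\frac12$ exactly when the state-0 error $E_0(p_1\mid M=m)$ exceeds the state-1 error $E_1(1-p_1\mid M=m)$. A list from which $j$ signals are missing contributes $\binom mjR_0^ja_0p_1$ to the first and $\binom mjR_1^ja_1(1-p_1)$ to the second. By~\eqref{eq:posterior}, the ratio is $e^{-1/4}(5/3)^j$, whatever the list contains:
\begin{center}
\begin{tabular}{lccc}
\toprule
Signals forgotten, $j$ & $0$ & $1$ & $2$\\
\midrule
Ratio of the contributions & $0.78$ & $1.30$ & $2.16$\\
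Ways to forget $j$ signals & $1$ & $m$ & $\binom m2$\\
\bottomrule
\end{tabular}
\end{center}
Only complete recall works against the manipulator. It can happen in one way, whereas a single signal can be forgotten in $m$ ways. For large $m$, the column $j=1$ alone outweighs the column $j=0$. The general proof is the same, except that several columns may have a ratio below one.

\section{Main Results}

We first record that the DM's correction is bounded. All proofs are in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:bound}
For $k\ge n_0$, $E\binom Mk\le e^{\overline C}g(k)$. Moreover, there is $\theta>0$ such that $\theta\le\theta_k\le1$ whenever $\theta_k$ is defined.
\end{lemma}

The main result follows. Let $B^{\man}$ and $B^{\no}$ be the distribution functions of $p_1$ under manipulation and in the benchmark.

\begin{proposition}[\citealp{leung2026}, Proposition 1]\label{prop:main}
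Suppose $0<g(0)<1$ and recall is manipulated as in~\eqref{eq:manip}.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Small and large memories.} We have $E(p_1\mid M=0)<\frac12$, and $E(p_1\mid M=m)>\frac12$ for all sufficiently large $m$. If $\int r(s)f_0(s)\ell(s)\,ds>0$, then in state~0, $p_1\to1$ almost surely as $m\to\infty$.
\item \textbf{Extreme beliefs.} There are $0<\hat p_L<\hat p_H<1$ such that $B^{\man}(p)<B^{\no}(p)$ whenever $p\in(0,\hat p_L)\cup(\hat p_H,1)$ and $0<B^{\no}(p)<1$.
\end{enumerate}
\end{proposition}

As in the original, the almost-sure limit is taken along the first $m$ terms of one infinite sequence of signals and recall outcomes. If the support of $g$ has a largest point $N$, Bayes' rule is silent about longer lists, and we prove $E(p_1\mid M=N)>\frac12$.\footnote{One may instead extend~\eqref{eq:posterior} to $k>N$ by choosing any $\theta_k\in[\theta,1]$. Our proofs of both statements about $m\to\infty$ then apply unchanged.} The case $N=1$ shows that $M=0$ is the only size at which backfire is guaranteed. It is also the size treated in the original proof.

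The inequalities in Part~(i) all come from the identity
\begin{equation}\label{eq:identity}
2E(p_1\mid M=m)-1=\sum_{j=0}^m\binom mj\big(\theta_{m-j}R_0^{\,j}-R_1^{\,j}\big)H_{m-j},
\qquad H_k=\int_{S^k}\frac{a_0a_1}{a_0+\theta_ka_1},
\end{equation}
where the integrand is zero if $a_0=a_1=0$. Any exponential decay of the errors is carried by the weights $H_k$, which are common to the two states. We need only that they are positive and that $H_{k+1}/H_k$ is bounded above.

Part~(ii) also rests on a comparison of growth rates. An extreme belief requires a large number $k$ of recalled signals of one sign, and changing their recall probability has an effect exponential in $k$. A fixed number of further signals offsets the bounded correction, at a cost only polynomial in $k$.

Our second result concerns the hazard rate $h=B'/(1-B)$. \citet[Proposition~2]{leung2026} states the conclusion of Part~(i) below whenever $\ell(s)$ has a density. Part~(ii) shows that some further condition is needed. Ours covers every bounded density.

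\begin{proposition}[Hazard rates]\label{prop:hazard}
Let $M$ be Poisson with mean $\lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Square-integrable densities.} If $\ell(s)$ has a square-integrable density, then $h^{\man}<h^{\no}$ on $[p^*,1)$ for some $p^*\in[\hat p_H,1)$. On that interval, $(1-B^{\man})/(1-B^{\no})$ increases strictly to infinity.
\item \textbf{General densities.} There is an instance of the model in which $\ell(s)$ has a density and no such $p^*$ exists.
\end{enumerate}
\end{proposition}

\subsection{Discussion}

\paragraph{Weaker hypotheses.} Our proof of the two inequalities in Proposition~\ref{prop:main}(i) uses~\eqref{eq:manip} only through $0<R_1<R_0$, and does not use the bound on $\ell$. The inequalities therefore hold for any imperfect recall rule under which forgetting is more likely in state~0.

\paragraph{Bounded memory.} When the support of $g$ has a largest point $N$, Proposition~\ref{prop:main}(ii) could be satisfied vacuously by placing the thresholds outside the range of beliefs. The explicit thresholds in~\eqref{eq:thresholds} cover at least the ranges obtained in the original proof. The upper range is never empty. The lower range is nonempty if favorable signals are sometimes forgotten, because then $\log(R_1/R_0)>\operatorname{ess\,inf}\ell$ and~\eqref{eq:top} applies.

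Without some such condition the lower range can be empty. Take binary signals, $g(0)=g(2)=\frac12$ and $r=\frac12$, and let manipulated recall be $1$ for good news and $\frac25$ for bad news. The lowest belief requires two bad signals in memory. Given these, it arises with probability $\frac14$ in the benchmark and $\frac{16}{25}$ under manipulation, where recalling either signal reveals both.

\section{Conclusion}

Manipulation succeeds on a large memory because the DM corrects for a bounded number of forgotten signals, while there are far more ways to forget more than that number than to forget fewer. Comparing the two states recollection by recollection turns this observation into a proof, with no need to know how fast the DM learns.

\begin{thebibliography}{9}
\bibitem[Anti\'c and Pei(2026)]{antic2026} Anti\'c, N. and H. Pei (2026). Selective disclosure in overlapping generations. arXiv:2602.09406.
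\bibitem[B\'enabou and Tirole(2002)]{benabou2002} B\'enabou, R. and J. Tirole (2002). Self-confidence and personal motivation. \emph{Quarterly Journal of Economics} 117, 871--915.
\bibitem[Cover and Hart(1967)]{cover1967} Cover, T. M. and P. E. Hart (1967). Nearest neighbor pattern classification. \emph{IEEE Transactions on Information Theory} 13, 21--27.
\bibitem[Daniels(1954)]{daniels1954} Daniels, H. E. (1954). Saddlepoint approximations in statistics. \emph{Annals of Mathematical Statistics} 25, 631--650.
\bibitem[Dye(1985)]{dye1985} Dye, R. A. (1985). Disclosure of nonproprietary information. \emph{Journal of Accounting Research} 23, 123--145.
\bibitem[Embrechts et~al.(1985)]{embrechts1985} Embrechts, P., J. L. Jensen, M. Maejima and J. L. Teugels (1985). Approximations for compound Poisson and P\'olya processes. \emph{Advances in Applied Probability} 17, 623--637.
\bibitem[Fudenberg et~al.(2024)]{fudenberg2024} Fudenberg, D., G. Lanzani and P. Strack (2024). Selective-memory equilibrium. \emph{Journal of Political Economy} 132, 3978--4020.
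\bibitem[Jensen(1988)]{jensen1988} Jensen, J. L. (1988). Uniform saddlepoint approximations. \emph{Advances in Applied Probability} 20, 622--634.
\bibitem[Leung(2026)]{leung2026} Leung, B. T. K. (2026). Memory manipulation. arXiv:2610.29847.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:bound}}
\begin{proof}
For $n\ge k\ge n_0$, Assumption~\ref{ass:tail} gives $n!\,g(n)\le\overline C^{\,n-k}k!\,g(k)$, that is, $\binom nkg(n)\le g(k)\overline C^{\,n-k}/(n-k)!$. Summing over $n$ proves the first claim, and shows that all moments of $M$ are finite. Since $0<R_1<R_0\le1$, each $\theta_k$ lies in $(0,1]$. Its numerator is at least $g(k)$ and its denominator at most $E\binom Mk$, so $\theta_k\ge e^{-\overline C}$ for $k\ge n_0$. Only finitely many $k$ remain.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
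\begin{proof}
\textbf{Part (i).}

\emph{Step 1 (The identity).} With equal priors,
\[
2E(p_1\mid M=m)-1=E_0(p_1\mid M=m)-E_1(1-p_1\mid M=m).
\]
By~\eqref{eq:posterior}, $\int_{S^k}a_0p_1=\theta_kH_k$ and $\int_{S^k}a_1(1-p_1)=H_k$, with $0<H_k\le1$. Integrating against~\eqref{eq:density} and putting $j=m-k$ gives~\eqref{eq:identity}.

At $m=0$ the sum is $(\theta_0-1)H_0$, which is negative because $R_1<R_0$ and $g(0)<1$. If the support of $g$ has a largest point $N$, comparing the sums in~\eqref{eq:posterior} term by term gives
\begin{equation}\label{eq:top}
\theta_k\ge(R_1/R_0)^{N-k},
\end{equation}
strictly for $k=0$ because $g(0)>0$. So at $m=N$ every term of~\eqref{eq:identity} is nonnegative and one is positive.

\emph{Step 2 (Large memories).} The integrand of $H_k$ is increasing in $a_0$ and $a_1$ and homogeneous of degree one in the pair. Appending a signal $s$ to the list multiplies each $a_\omega$ by at most $f_0(s)+f_1(s)$. Replacing $\theta_k$ by $\theta_{k+1}$ multiplies the integrand by at most $1/\theta$, by Lemma~\ref{lem:bound}. Integrating over $s$,
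\[
H_{k+1}\le KH_k,\qquad K=2/\theta.
\]
Choose $J\ge1$ such that $\delta=\theta R_0^J-R_1^J>0$, and let $m\ge J$. In~\eqref{eq:identity}, the factor $\theta_{m-j}R_0^j-R_1^j$ is positive for $j>J$, at least $\delta$ for $j=J$, and at least $-1$ for $j<J$. In the last case $H_{m-j}\le K^JH_{m-J}$. Hence
\[
2E(p_1\mid M=m)-1\;\ge\;H_{m-J}\bigg[\delta\binom mJ-K^J\sum_{j<J}\binom mj\bigg].
\]
The bracket is a polynomial in $m$ with leading coefficient $\delta/J!>0$, so it is positive for all large $m$.

\emph{Step 3 (False beliefs).} In state~0, the strong law of large numbers gives $D^{\man}/m\to\int r(s)f_0(s)\ell(s)\,ds$ almost surely. If this limit is positive, then $L^{\man}\ge D^{\man}+\log\theta\to\infty$.

\medskip
\textbf{Part (ii).}

\emph{Step 1 (Unbounded support: one comparison).} Condition on either state, and let $y=\ell$ or $y=-\ell$. Consider two recall rules. The first recalls each signal having $y(s)>0$ with probability at least $\alpha$, and the second with probability at most $\beta<\alpha$. Let $Y$ and $Y'$ be the respective sums of $y$ over the recalled signals. We claim that for every $c\ge0$,
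\begin{equation}\label{eq:compare}
\frac{\Pr_\omega(Y'\ge x)}{\Pr_\omega(Y>x+c)}\to0\qquad\text{as }x\to\infty.
\end{equation}
Let $T_k(x)$ be the probability that $k$ independent draws of $y(s)$ are all positive and sum to at least $x$. It is zero for $k<x/A$ and positive for all large $k$. Fix $j$ with $T_j(c+1)>0$. For $x>n_0A$,
\begin{align*}
\Pr_\omega(Y'\ge x)&\le\sum_kE\binom Mk\beta^kT_k(x)\le e^{\overline C}\sum_{k\ge x/A}g(k)\beta^kT_k(x),\\
\Pr_\omega(Y>x+c)&\ge T_j(c+1)\sum_{k\ge x/A}g(k+j)\alpha^{k+j}T_k(x)>0.
\end{align*}
The first line is a union bound followed by Lemma~\ref{lem:bound}: if $Y'\ge x$, some subset of the memory is recalled and has positive values summing to at least $x$. The second line counts only memories of size $k+j$ that are entirely positive and recalled, with the first $k$ values summing to at least $x$ and the last $j$ to at least $c+1$. By Assumption~\ref{ass:tail}, the coefficients of $T_k(x)$ in the two series satisfy
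\[
\frac{g(k)\beta^k}{g(k+j)\alpha^{k+j}}\le\Big(\frac\beta\alpha\Big)^k\Big(\frac{k+j}{\alpha\underline C}\Big)^j\to0\qquad\text{as }k\to\infty.
\]
Both series run over $k\ge x/A$, so~\eqref{eq:compare} follows.

\emph{Step 2 (Unbounded support: both tails).} Put $c=-\log\theta$, so that $L^{\man}\ge D^{\man}-c$. Applying~\eqref{eq:compare} with $(y,\alpha,\beta)=(\ell,r_+,r)$ and then with $(-\ell,r,r_-)$,
\begin{align*}
\frac{\Pr_\omega(L^{\no}>x)}{\Pr_\omega(L^{\man}>x)}&\le\frac{\Pr_\omega(D^{\no}\ge x)}{\Pr_\omega(D^{\man}>x+c)}\to0,\\
\frac{\Pr_\omega(L^{\man}\le-x)}{\Pr_\omega(L^{\no}\le-x)}&\le\frac{\Pr_\omega(-D^{\man}\ge x-c)}{\Pr_\omega(-D^{\no}>x)}\to0.
\end{align*}
For large $x$ both ratios are below one in both states. Averaging over the states proves the claim.

\emph{Step 3 (Bounded support).} Let $N$ be the largest memory size, and let $\underline\ell<0<\overline\ell$ be the essential infimum and supremum of $\ell$. Take $\hat p_H$ and $\hat p_L$ to have log-odds
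\begin{equation}\label{eq:thresholds}
x_H=(N-1)\overline\ell\ge0,\qquad x_L=\min_{0\le k<N}\big(k\underline\ell+\log\theta_k\big)<0.
\end{equation}
Note that $\theta_k\le1$, $\theta_N=1$ and $x_L\le(N-1)\underline\ell$. By~\eqref{eq:logodds}, under either rule, $L>x_H$ requires $N$ recalled signals with $\ell>0$, and $L<x_L$ requires $N$ recalled signals with $\ell<0$. Such a list yields the same posterior under both rules, and its density in state $\omega$ is $g(N)\prod_ir(s_i)f_\omega(s_i)$. Therefore
\begin{align*}
1-B^{\man}(p)&\ge(r_+/r)^N\big(1-B^{\no}(p)\big)&&\text{for }p>\hat p_H,\\
B^{\man}(p)&\le(r_-/r)^NB^{\no}(p)&&\text{for }p<\hat p_L.
\end{align*}
Each gives $B^{\man}(p)<B^{\no}(p)$ when $0<B^{\no}(p)<1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hazard}}
\begin{proof}
Under Poisson memory, \eqref{eq:posterior} gives $\theta_k=e^{-c}$ with $c=\lambda(R_0-R_1)$, so $L^{\man}=D^{\man}-c$. Passing from $p_1$ to $L$ multiplies both hazard rates by the same positive factor, so we work with $L$.

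\textbf{Part (i).}

\emph{Step 1 (The hazard rate of $D$ in state 1).} Under either rule, $D$ is compound Poisson with intensity $\nu(y)\,dy=\lambda E_1[r(s);\,\ell(s)\in dy]$, where $\nu\in L^2$ vanishes outside $[-A,A]$. Let $\Lambda(z)=\int e^{zy}\nu(y)\,dy$ and fix $\eta>0$ with $\int_\eta^A\nu>0$. For large $t$, each of $\Lambda(t)$, $\Lambda'(t)$ and $\Lambda''(t)$ lies between positive multiples of $e^{\eta t}$ and $e^{At}$. Thus for large $x$ the equation $\Lambda'(t)=x$ has a unique solution $t=t(x)$, with $t\to\infty$ and $t=O(\log x)$. We show that the hazard rate of $D$ at $x$ is $t+o(1)$.

On $(A,\infty)$, the density of $D$ is a constant multiple of the continuous function $q=\sum_{k\ge2}\nu^{*k}/k!$. For $\operatorname{Re}z>0$, integrating $q(y)$ and $\int_y^\infty q$ against $e^{zy}$ gives $\Psi(z)$ and $\Psi(z)/z$, where $\Psi=e^\Lambda-1-\Lambda$. Since $|\Psi|\le|\Lambda|^2e^{\max(\operatorname{Re}\Lambda,0)}$, Plancherel's theorem shows that $\Psi$ is integrable on vertical lines. By Fourier inversion, the hazard rate is
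\begin{equation}\label{eq:fourier}
t\,\frac{\int\phi(\xi)\,d\xi}{\int\phi(\xi)\frac{t}{t+i\xi}\,d\xi},\qquad\phi(\xi)=\Psi(t+i\xi)\,e^{-\Lambda(t)-i\xi x}.
\end{equation}

Call a quantity negligible if it is $O(e^{-nt})$ for every $n$. The integral $\int_\eta^A(1-\cos\xi y)\nu(y)\,dy$ is continuous and positive for $\xi\ne0$, and tends to $\int_\eta^A\nu$ as $|\xi|\to\infty$ by the Riemann--Lebesgue lemma. Hence there is $\gamma>0$ such that $\max(\operatorname{Re}\Lambda(t+i\xi),0)\le\Lambda(t)-\gamma e^{\eta t}$ for $|\xi|\ge1/A$. It follows that
\[
\int_{|\xi|\ge1/A}|\phi|\le2\pi e^{2At}\|\nu\|_2^2\exp(-\gamma e^{\eta t}),
\]
which is negligible. For $|\xi|<1/A$, replacing $\Psi$ by $e^\Lambda$ changes $\phi$ by at most $(1+\Lambda(t))e^{-\Lambda(t)}$, which is also negligible. On this range, with $V=\Lambda''(t)$, Taylor's formula gives
\[
\big|\Lambda(t+i\xi)-\Lambda(t)-i\xi x+V\xi^2/2\big|\le AV|\xi|^3/6\le V\xi^2/6.
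\]
Substituting $\xi=u/\sqrt V$, dominated convergence with the bound $e^{-u^2/3}$ gives $\int\phi\sim\sqrt{2\pi/V}$. By the same bound, the two integrals in~\eqref{eq:fourier} differ by at most $\int|\phi|\min(1,|\xi|/t)=O(1/(tV))$. So the hazard rate is $t+O(V^{-1/2})=t+o(1)$.

\emph{Step 2 (Comparison).} Because $e^L$ is the likelihood ratio, the density of $L$ at $x$ in state~0 is $e^{-x}$ times that in state~1. Averaging over states thus multiplies the hazard rate by $1+O(e^{-x})$. The unconditional hazard rates of $L^{\no}$ and $L^{\man}$ are therefore $t_{\no}(x)+o(1)$ and $t_{\man}(x+c)+o(1)$.

Choose $\varepsilon>0$ with $\kappa=(r_+/r)e^{-\varepsilon A}>1$. We have $\nu_{\man}\ge(r_+/r)\nu_{\no}$ on $y>0$, and negative $y$ contribute $O(1)$ to $\Lambda'$. Hence, for large $x$,
\[
\Lambda_{\man}'\big(t_{\no}(x)-\varepsilon\big)\ge\kappa x-O(1)>x+c,
\]
so $t_{\man}(x+c)<t_{\no}(x)-\varepsilon$. This gives $h^{\man}<h^{\no}$ near~1. The survival ratio has logarithmic derivative $h^{\no}-h^{\man}$, and it diverges by Step~2 in the proof of Proposition~\ref{prop:main}(ii).

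\medskip
\textbf{Part (ii).} On $S=(-1,1)$, let $f_1$ and $f_0$ be proportional to $e^{s/2}w(s)$ and $e^{-s/2}w(s)$, where
\[
w(s)=\frac1{(1-|s|)\log^2\big(e/(1-|s|)\big)},\qquad\text{so that}\quad\int_{1-\varepsilon}^1w=\frac1{\log(e/\varepsilon)}.
\]
The normalizing constants agree by symmetry, so $\ell(s)=s$. Take any manipulation, and choose $\lambda$ so that $c$ is not an integer. Fix an integer $n>c$.

Recalling exactly $n$ signals, all above $1-\varepsilon/n$, puts $L^{\man}$ within $\varepsilon$ of $n-c$. As $\varepsilon\to0$, this event has probability at least a constant times $\log^{-n}(en/\varepsilon)$, which is not $O(\varepsilon)$. So the density of $L^{\man}$ is essentially unbounded in every neighborhood of $n-c$.

In contrast, suppose $k$ signals sum to a point at distance at least $d>0$ from the integers. Then one of them has $1-|s|\ge d/k$, and on that set $f_\omega=O(k/d)$. The density of the sum at such points is thus $O(k^2/d)$. Averaging over the Poisson number of recalled signals, the density of $L^{\no}$ is bounded near $n-c$.

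Both survival functions are positive and continuous at $n-c$. Hence $h^{\man}>h^{\no}$ on a set of positive measure near the belief with log-odds $n-c$, and these beliefs tend to~1 as $n\to\infty$.
\end{proof}

\end{document}
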